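# Determining sets for holomorphic self-maps and a characterization of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fridman and Ma proved that the ball is the only bounded domain in $\mathbb C^n$ on which $n+1$ fixed points are needed to force an *automorphism* to be the identity. They noted that the analogue for arbitrary holomorphic self-maps fails for $n=1,2$. We prove that it holds for every $n\ge3$, up to punctures. If any $n$ points of a hyperbolic $n$-manifold are fixed by a non-identity holomorphic self-map, then the manifold is the ball with a discrete, possibly empty, set removed. No completeness, pseudoconvexity or boundary regularity is assumed.

## 1. Introduction

Manifolds are connected, and "hyperbolic" means Kobayashi hyperbolic. Every bounded domain is hyperbolic. We write $B=B^n$ for the unit ball of $\mathbb C^n$, $S=\partial B$, and $\Delta=B^1$. Holomorphic self-maps of $M$ are called endomorphisms, and form the semigroup $\operatorname{End}(M)$.

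A subset of $M$ is *determining* if the identity is the only endomorphism fixing it pointwise. Let $\hat s_0(M)$ be the least size of a determining set. Let $s_0(M)\le \hat s_0(M)$ be the corresponding number for automorphisms.

**Previous results.**

- Vigué [V] proved that $\hat s_0(D)\le n+1$ for bounded domains $D\subset\mathbb C^n$.
- Fridman and Ma [FM, Theorem 1.1] proved that $s_0(D)=n+1$ if and only if $D\cong B^n$.
- Fridman, Ma and Vigué [FMV, Theorems 2.2 and 4.1] extended both results to hyperbolic manifolds.

It is remarked in [FM] that $\hat s_0=n+1$ does not characterize the ball, since it holds for all bounded plane domains and for the bidisc. To my knowledge, no structure theorem for the case $\hat s_0=n+1$ has been known in higher dimensions.

**New results.**

**Theorem A.** *Let $M$ be a hyperbolic manifold of dimension $n\ge3$. If $\hat s_0(M)=n+1$, then $M\cong B^n\setminus\Sigma$ for a closed discrete, possibly empty, set $\Sigma\subset B^n$. Conversely, $\hat s_0(B^n\setminus\Sigma)=n+1$ for every finite $\Sigma$.*

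**Corollary B.** *Let $n\ge3$.*

1. *If $M$ is a bounded domain in $\mathbb C^n$ without isolated boundary points, or a hyperbolic Stein $n$-manifold, then $\hat s_0(M)=n+1$ if and only if $M\cong B^n$.*
2. *If $M$ is a hyperbolic $n$-manifold with Betti number $b_{2n-1}(M)=m<\infty$, then $\hat s_0(M)=n+1$ if and only if $M$ is biholomorphic to a ball with $m$ points removed.*

For taut manifolds, a hypothesis at one point suffices.

**Theorem C.** *Let $M$ be a taut manifold of dimension $n\ge3$, and let $p\in M$. The following are equivalent.*

1. *$M\cong B^n$.*
2. *Some neighbourhood of $p$ contains no determining set of $n$ points one of which is $p$.*
3. *Every complex hyperplane in $T_pM$ is the tangent space of a holomorphic retract of $M$.*

For $n\ge3$, Theorem A implies the characterizations in [FM] and [FMV] (see §6). The restriction $n\ge3$ is necessary by the examples above. The bound $\hat s_0\le n$, which now holds for all other hyperbolic manifolds, is attained by $B^{n-1}\times\Delta$. We show in §6 that some infinite sets $\Sigma$ occur and others do not. We do not classify the infinite ones.

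The proof uses Kakutani's theorem to show that small Kobayashi balls are biholomorphic to $B$ (§3). This gives a Kähler metric of constant holomorphic curvature (§4). We then show that its incompleteness can come only from punctures (§5).

## 2. Preliminaries

Throughout, $n\ge3$ and hyperplanes are complex. In a Hermitian space, $P_L$ is the orthogonal projection onto $L$. A *reflection* in a hyperplane $L$ is a unitary map $\ne I$ fixing $L$ pointwise. We use the following published facts.

**(F1)** [Ko] Let $M$ be hyperbolic and let $f\in\operatorname{End}(M)$ fix $p$. If $df_p=I$, then $f=\mathrm{id}$. If $|\det df_p|=1$, then $f$ is an automorphism. The isotropy group $\operatorname{Aut}_p(M)$ is compact.

**(F2)** ([GK]; see [FMV, Lemma 4.2].) A hyperbolic manifold whose isotropy group at some point is transitive on real tangent directions is biholomorphic to a ball.

**(F3)** (Kakutani [Ka]; Bohnenblust [B] in the complex case.) A complex normed space of dimension at least 3, in which every two-dimensional subspace is the range of a norm-one projection, is an inner product space.

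**(F4)** [Ru, §8.2] The fixed set of an endomorphism of $B$, if nonempty, is the intersection of $B$ with an affine subspace.

**(F5)** [C] The image of an idempotent endomorphism is a closed complex submanifold.

**Lemma 1.** *Let $\mathcal O$ be an open set of linear hyperplanes, and let $A_L$ be a reflection in $L$ for each $L\in\mathcal O$. Let $\delta$ be locally Lipschitz on an open set $H\subset S$. Suppose that $\delta\circ A_L\ge\delta$ near $L\cap H$ for each $L\in\mathcal O$. Then $\delta$ is locally constant on the open set $H\cap\bigcup_{L\in\mathcal O}L$.*

*Proof.* Let $x$ be a point of this set at which $\delta$ is differentiable. If $x\in L\in\mathcal O$, then $\delta\circ A_L-\delta$ has a local minimum at $x$. Hence $A_L$ fixes $\nabla\delta(x)$, so $\nabla\delta(x)\in L$. These $L$ form a nonempty open set of hyperplanes through $x$, so $\nabla\delta(x)\in\mathbb Cx$.

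By Rademacher's theorem, $\xi\delta=0$ as a distribution for every smooth vector field $\xi$ with $\xi(x)\perp\mathbb Cx$. The same then holds for brackets of such fields. The fields and their brackets span $TS$, so $d\delta=0$. ∎

The next lemma uses the familiar "quantum Zeno" limit of products of projections.

**Lemma 2.** *A closed semigroup of linear maps containing $P_L$ for all hyperplanes $L$ contains $AP_L$ for all $L$ and all unitary $A$.*

*Proof.* For orthonormal $u,w$, put $L_\theta=(\cos\theta\,u-\sin\theta\,w)^\perp$. The product $P_{L_\theta}\cdots P_{L_{2\theta/N}}P_{L_{\theta/N}}P_{L_0}$ kills $u$, fixes $\{u,w\}^\perp$, and sends $w$ to $\cos^N(\theta/N)(\cos\theta\,w+\sin\theta\,u)$. Letting $N\to\infty$ gives an element that kills $u$ and maps $L_0=u^\perp$ isometrically onto $L_\theta$. Every hyperplane is of the form $L_\theta$ for some $w,\theta$.

Call this element $T_{u,w}$ when $\theta=\pi/2$. Then $T_{e^{i\alpha}w,u}T_{u,w}$ kills $u$, multiplies $w$ by $e^{i\alpha}$, and fixes $\{u,w\}^\perp$. Such maps generate the unitary group of $u^\perp$. Composing the two kinds of elements proves the lemma. ∎

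## 3. The structure at one point

Let $M$ be hyperbolic. By [Ro], it has a continuous Hermitian metric $\|\cdot\|$ dominated by the Kobayashi–Royden metric $\kappa$. Define
$$F(x,v)=\sup_{f\in\operatorname{End}(M)}\|df_xv\|\le\kappa(x,v).$$
This is a norm on each tangent space and is lower semicontinuous on $TM$. Endomorphisms are *non-expanding*, meaning $f^*F\le F$. By lower semicontinuity, so are their locally uniform limits on open subsets of $M$.

A *small ball* is a Kobayashi ball that is relatively compact in a chart. Fix $p\in M$. Let $U$ be a small ball centred at $p$; if $M$ is taut, we also allow $U=M$. Endomorphisms of $M$ fixing $p$ preserve all Kobayashi balls centred at $p$. By Montel's theorem or tautness, the closure $\mathcal E$ of their restrictions in $\operatorname{End}(U)$ is a compact semigroup. Put $d\mathcal E=\{df_p:f\in\mathcal E\}$.

Consider the following condition.

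**(K)** For a dense set of hyperplanes $L\subset T_pM$, there is $f\in\operatorname{End}(M)$ with $f\neq\mathrm{id}$, $f(p)=p$ and $df_p|_L=\mathrm{id}$.

**Lemma 3.** *For any hyperbolic $M$, condition 2 of Theorem C implies (K).*

*Proof.* Identify a small ball about $p$ with a bounded domain, with $p=0$. Let $e_1,\dots,e_{n-1}$ be a basis of a hyperplane $L$. For small $t>0$, some $f\ne\mathrm{id}$ fixes $0,te_1,\dots,te_{n-1}$. Put $A=df_0$.

Cauchy's estimates give $\|A^k\|\le C$ and $|f^k(z)-A^kz|\le C|z|^2$ near $0$, uniformly in $f$ and $k$. Thus $A^ke_i=e_i+O(t)$ uniformly in $k$. The means $\frac1N\sum_{k<N}A^k$ converge to a projection $\Pi$ onto $\ker(A-I)$, and $\Pi e_i=e_i+O(t)$. Since $A\ne I$ by (F1), this kernel is a hyperplane for small $t$, and it tends to $L$ as $t\to0$. ∎

**Proposition 4.** *Assume (K). Then:*

(a) *The norm $|\cdot|=F(p,\cdot)$ is Hermitian, and $AP_L\in d\mathcal E$ for all hyperplanes $L$ and all unitary $A$.*

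(b) *There is a biholomorphism $E$ from a ball $\{|z|<\rho\}\subset T_pM$ onto $U$, with $E(0)=p$ and $dE_0=I$, such that*
$$f(E(z))=E(df_pz)\quad\text{whenever } f\in\mathcal E \text{ and } |df_pz|=|z|.\tag{1}$$

(c) *$E^*F$ is invariant under the unitary group.*

*Proof of (a).* For $f,L$ as in (K), the means of the powers of $df_p$ converge to a norm-one projection onto $L$. By compactness, every hyperplane is the range of a norm-one projection.

The same follows for every nonzero subspace, by descending induction. Indeed, let $\Pi$ be a norm-one projection onto $V$, and let $V'$ be a hyperplane of $V$. If $Q$ is a norm-one projection onto $\Pi^{-1}(V')$, then $\Pi Q$ projects onto $V'$. By (F3), the norm is Hermitian.

A contraction of a Hermitian space that fixes $L$ pointwise preserves $L^\perp$. So in (K) we have $df_p=P_L+\lambda(I-P_L)$ with $|\lambda|\le1$ and $\lambda\ne1$.

Suppose that the open set $\mathcal O=\{L:P_L\notin d\mathcal E\}$ is nonempty. For $L\in\mathcal O$ as in (K), we must have $|\lambda|=1$, so $f\in\operatorname{Aut}_p(M)$. As in [FMV], we pass to a power of $f$ with $\operatorname{Re}\lambda\le0$. Taking limits, the compact group $G=d\operatorname{Aut}_p(M)$ contains a reflection in every $L\in\mathcal O$.

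Let $x$ be a unit vector in such an $L$. If some $G$-orbit in the unit sphere missed $x$, the spherical distance to that orbit would be constant near $x$ by Lemma 1, which is impossible. So $G$ is transitive on the sphere, and $(M,p)\cong(B,0)$ by (F2). But then all $P_L$ lie in $d\mathcal E$, a contradiction. Hence $\mathcal O=\emptyset$, and Lemma 2 gives (a).

*Proof of (b).* Fix a hyperplane $L_0$. The nonempty compact semigroup $\{f\in\mathcal E:df_p=P_{L_0}\}$ contains an idempotent $r$. By (F5), $N=r(U)$ is a closed connected submanifold of $U$, with $T_pN=L_0$.

By (a) and (F1), the maps $r\circ f|_N$ realize every unitary map of $L_0$ as the differential of an automorphism of $N$ fixing $p$. By (F2), $N$ is biholomorphic to a ball, with $p$ corresponding to the centre. The norm that this induces on $L_0$ is unitarily invariant. So there is a biholomorphism $E_0:L_0\cap\{|z|<\rho\}\to N$ with $E_0(0)=p$ and differential the identity at $0$. For this proof, rescale $F$ so that $\rho=1$, and identify $T_pM$ with $\mathbb C^n$.

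Given a hyperplane $L=AL_0$ with $A$ unitary, choose $f,f'\in\mathcal E$ with differentials $AP_{L_0}$ and $A^{-1}P_L$. Put
$$E_L=fE_0A^{-1}:B\cap L\to U,\qquad R_L=AE_0^{-1}rf':U\to B\cap L.$$
Their differentials at $0$ and $p$ are the inclusion and $P_L$. Thus $R_LE_L=\mathrm{id}$ by (F1), and $E_L$ is injective. For each unit vector $w$, choose $L\ni w$ and put $\varphi_w=\langle R_L,w\rangle$. Then $\varphi_w:U\to\Delta$ vanishes at $p$ and has differential $\langle\cdot,w\rangle$ there.

*Claim. For each unit vector $v$, there is at most one holomorphic $\alpha:\Delta\to U$ with $\alpha(0)=p$ and $\alpha'(0)=v$.*

Suppose that $\alpha,\beta$ are two such maps, with $\alpha-\beta=c\zeta^m+\cdots$ in a chart, $c\ne0$, $m\ge2$. Wiener's classical inequality says that $|a_k|\le1-|a_0|^2$ for $k\ge1$ whenever $|\sum a_k\zeta^k|\le1$ on $\Delta$. Applied to $\varphi_w(\alpha(\zeta))/\zeta$ and $\varphi_w(\beta(\zeta))/\zeta$, it gives
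$$|\langle c,w\rangle|\le2\bigl(1-|\langle v,w\rangle|^2\bigr)\quad\text{for all unit }w.$$
Taking $w=v$ gives $c\perp v$. Taking $w=\cos t\,v+\sin t\,c/|c|$ gives $|c|\le2\sin t$ for all small $t>0$. This contradiction proves the claim.

By the claim, the maps $E_L$ agree on overlaps and define a map $E:B\to U$ satisfying (1). Since $n\ge3$, any two points lie in a common linear hyperplane. Hence $E$ is injective, and it is holomorphic on every affine complex line.

Fix a unit vector $e\in L_0$, and let $z_j\in B$. By (a) and (1), there are $f_j,f_j'\in\mathcal E$ with $|d(f_j)_pe|=1$, $z_j=|z_j|\,d(f_j)_pe$, and
$$E(z_j)=f_j(E_0(|z_j|e)),\qquad E_0(|z_j|e)=f'_j(E(z_j)).$$
If $z_j\to z\in B$, the first identity, the compactness of $\mathcal E$ and (1) give $E(z_j)\to E(z)$. So $E$ is continuous, and hence holomorphic by Osgood's lemma.

If $E(z_j)$ stays in a compact subset of $U$, then so does $E_0(|z_j|e)$, by the second identity. Since $N$ is closed, $\sup|z_j|<1$. So $E$ is proper. Being injective and equidimensional, $E$ is also open. It is therefore a biholomorphism onto the connected set $U$.

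*Proof of (c).* Given $z\in B$, a vector $v$ and a unitary $A$, choose a hyperplane $L\ni z,v$ and $f\in\mathcal E$ with $df_p=AP_L$. Then $fE=EA$ on $B\cap L$, so $(E^*F)(Az,Av)\le(E^*F)(z,v)$. The same inequality for $A^{-1}$ gives equality. ∎

**Proof of Theorem C.** If $(M,p)=(B,0)$, the projections $P_L$ give conditions 2 and 3. Conversely, each of these conditions implies (K), and Proposition 4(b) applies with $U=M$. ∎

## 4. The developing map

In this section $M$ is hyperbolic and $\hat s_0(M)=n+1$. By Lemma 3, Proposition 4 applies at every point. Thus $F$ is Hermitian, and $U(n)$ acts on every small ball by holomorphic isometries.

**Step 1: $F$ is a smooth Kähler metric of constant holomorphic curvature.** Any $x\in M$ lies in a small ball centred at another point. The circle action on that ball gives a smooth vector field, nonzero at $x$, whose flow preserves $F$. Its images under the $U(n)$-action centred at $x$ span $T_xM$ over $\mathbb R$.

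Composing $2n$ of these flows gives a smooth family of local isometries $\Phi_t$, for $t$ near $0$ in $\mathbb R^{2n}$, such that $t\mapsto\Phi_t(x)$ is a local diffeomorphism. Hence $F$ is smooth.

Let $\omega$ be its fundamental form. The 3-form $(d\omega)_x$ is invariant under $-I$, so it vanishes. The holomorphic sectional curvature is constant at each point by $U(n)$-invariance, and hence constant by Schur's theorem.

Let $Y$ be the universal cover of $M$. After rescaling $F$, we obtain a holomorphic local isometry
$$\psi:Y\to X,\qquad X=B,\ \mathbb C^n\ \text{or}\ \mathbb P^n,$$
where $X$ has its standard complete metric. We may compose $\psi$ with any holomorphic isometry of $X$. A *lift* will mean a lift to $Y$ of an endomorphism of $M$. Lifts are non-expanding.

In Proposition 4, $E(L\cap\{|z|<\rho\})$ is the fixed set of an isometry, so it is totally geodesic. That proposition therefore gives:

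**(L)** For every $y\in Y$, hyperplane $L\subset T_yY$ and $\theta\in\mathbb R$, some sequence of lifts fixing $y$ converges near $y$ to a map $f$ with $df_y=e^{i\theta}P_L$ and $f(\exp_yv)=\exp_y(e^{i\theta}v)$ for small $v\in L$.

**Step 2: $X\neq\mathbb P^n$.** Use standard affine coordinates $z=(z',w)\in\mathbb C^{n-1}\times\mathbb C$ on $X$. In all three models, $\partial_w$ is orthogonal to $L=\{w=0\}$ along $L$. The differential of a non-expanding holomorphic germ $f$ fixing $L$ pointwise preserves this normal direction. Hence
$$z'\circ f=z'+w^2\beta(z)\quad\text{with }\beta\text{ holomorphic}.\tag{2}$$

Suppose $X=\mathbb P^n$, and take $f$ from (L) with $\theta=0$ and $\psi(y)=0$. At $(0,w)$, the vector $\partial_1$ has length $(1+|w|^2)^{-1/2}$. Since $f(0,w)=O(|w|^2)$, its image has length at least $|1+w^2\partial_1\beta_1(0)|-O(|w|^3)$. Letting $w\to0$ with $w^2\partial_1\beta_1(0)\ge0$ contradicts non-expansion.

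**Step 3: every holomorphic $\varphi:Y\to\overline\Delta$ equals $\hat\varphi\circ\psi$ for a holomorphic $\hat\varphi:X\to\overline\Delta$.** We may assume that $\psi$ has a local inverse $s$ on the metric ball of radius $\varepsilon$ about $0$. Let $\ell$ be the intersection of $X$ with a complex line through $0$, and let $\ell_R$ be the metric disc in $\ell$ of radius $R$ about $0$. Let $\mathcal F$ be the family of all functions $\varphi\circ s|_{\ell_\varepsilon}$, with $\varphi:Y\to\overline\Delta$ holomorphic.

Suppose that every $a\in\mathcal F$ extends holomorphically to $\ell_R$ with bound 1, where $R\ge\varepsilon$. For $q\in\ell_{\varepsilon/2}$, let $\iota_q$ be the geodesic symmetry of $\ell$ about $q$. Take lifts $f_j$ from (L) at $s(q)$, with $\theta=\pi$ and $L$ containing the direction of $\ell$. Montel's theorem, applied to $\varphi\circ f_j$ on $Y$, gives $b\in\mathcal F$ with $b=a\circ\iota_q$ near $q$.

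Thus $b\circ\iota_q$ continues $a$ to $\iota_q(\ell_R)$. These discs are convex, contain $0$, and cover $\ell_{R+\varepsilon}$, so the continuations glue. By induction, every $a\in\mathcal F$ extends to $\ell$ with bound 1.

By Cauchy's estimates on lines, the homogeneous Taylor terms of $\varphi\circ s$ are bounded by 1 on $X$. Their sum converges locally uniformly to a map $\hat\varphi:X\to\overline\Delta$. The identity theorem gives $\varphi=\hat\varphi\circ\psi$.

**Step 4: every lift $f$ satisfies $\psi f=g\psi$ for a non-expanding $g\in\operatorname{End}(X)$.** If $X=B$, apply Step 3 to $\langle\psi f,u\rangle$ for unit vectors $u$, and use the maximum principle. If $X=\mathbb C^n$, the matrix of $df$ in the coordinates $\psi$ is bounded. It is constant by Step 3 and Liouville's theorem, so we can take $g$ affine.

**Step 5: $(Y,\psi)$ has the following property.**

**(H)** For every $y\in Y$ and every affine hyperplane $L\ni\psi(y)$, there are $f\in\operatorname{End}(Y)$ and a non-expanding $g\in\operatorname{End}(X)$ with
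$$\psi f=g\psi,\qquad f(y)=y,\qquad g|_{L\cap X}=\mathrm{id},\qquad g\ne\mathrm{id}.$$

Take a metric ball about $y$ on which $Y\to M$ is injective. Choose $n$ points in it, including $y$, whose $\psi$-images affinely span $L$. Some non-identity endomorphism of $M$ fixes their images in $M$. Its lift $f$ fixing $y$ preserves the metric ball, so it fixes all $n$ points. The map $g$ from Step 4 is not the identity. It fixes $L\cap X$ by (F4), or because it is affine.

## 5. Riemann domains with property (H)

**Proposition 5.** *Let $X=B$ or $\mathbb C^n$. Let $\psi:Y\to X$ be a local biholomorphism from a connected manifold, satisfying (H). Then $\psi$ is injective, and $X\setminus\psi(Y)$ is closed and discrete.*

A *section* is a continuous right inverse over an open set. We repeatedly use uniqueness of lifting: two continuous maps from a connected space to $Y$, with the same $\psi$-image and one common value at the same point, coincide. In particular:

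**(A)** Let $\psi f=g\psi$. Let $s$ be a section over $W$, and suppose that $W$ meets each sufficiently small ball about $a\in\overline W$ in a connected set. If $g$ is constant on an arc in $W$ tending to $a$, then $fs=s_1g$ near $a$, for some section $s_1$ over a full neighbourhood of $g(a)$.

Indeed, $fs$ is constant on the arc, and we take $s_1$ through its value. If also $fs=s$ on a subset of $W$ accumulating at $a$, then $g(a)=a$ and $s_1$ extends $s$ across $a$.

### 5.1. A normal form

Let $g$ be as in (H), with $L=u^\perp$ linear and $|u|=1$. Write $z=z'+wu$ with $z'\in L$. Then $dg_0=P_L+\lambda(I-P_L)$ with $|\lambda|\le1$. If $|\lambda|=1$, then $g$ is a reflection, by (F1) or Liouville's theorem.

If $|\lambda|<1$, call $g$ *contracting*. Near $0$ we then have $|w\circ g|\le\mu|w|$ for some $0<\mu<1$. By (2), $z'\circ g^k$ converges near $0$ to a $g$-invariant map of the form $z'+O(w^2)$. Taking this map as the new $z'$ gives *adapted coordinates*, in which
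$$g(z',w)=(z',\phi(z',w)),\qquad|\phi(z',w)|\le\mu|w|.\tag{3}$$
The change of coordinates fixes $L$ pointwise and is tangent to the identity at $0$.

### 5.2. Extension around a boundary point

A *sector at $v\in S$* is a set
$$\{z:0<|z|<\varepsilon,\ |z/|z|-v|<\varepsilon\},\qquad 0<\varepsilon<1.$$
Sectors are convex. Let $Z$ be the set of pairs $(v,[s])$, where $s$ is a section of $Y$ over a sector at $v$, and sections agreeing on a smaller sector at $v$ are identified. A section over a sector defines an element of $Z$ at each direction of that sector. These families form a basis of a topology for which $Z\to S$ is a local homeomorphism. By uniqueness of lifting, $Z$ is Hausdorff. Hence sections of $Z$ over a connected set are also determined by one value.

A section of $Z$ over an open set $O\subset S$ is represented by a section of $Y$ over a union of sectors with directions in $O$, one at each $v\in O$. When $O=S$, this union contains a punctured neighbourhood of $0$. Coordinate changes tangent to the identity do not affect $Z$.

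If $\psi f=g\psi$, $g(0)=0$ and $A=dg_0$ is invertible, we have a continuous map
$$f_*:Z\to Z,\qquad (v,[s])\mapsto(Av/|Av|,[fsg^{-1}]).$$
For a unit vector $e$, put $H_e=\{v\in S:\operatorname{Re}\langle v,e\rangle>0\}$.

**Lemma 6.** *Under (H), every section $\sigma$ of $Z$ over $H_e$ extends to $S$.*

*Proof.* It suffices to extend $\sigma$ to $H_e\cup(S\setminus\mathbb Ce)$. Indeed, we can then apply the same statement to its restriction to $H_{e'}$, where $e'\perp e$. The resulting sections over $S\setminus\mathbb Ce$ and $S\setminus\mathbb Ce'$ agree on the connected intersection of these sets, so they glue.

Represent $\sigma$ by a section $s$ over a union $W$ of sectors as above. Consider unit vectors $u$ with $\langle e,u\rangle\in(0,1)$. The hyperplanes $L=u^\perp$ form an open set, parametrized by $u$, and each $L\cap W$ is nonempty and connected. For each $u$, (H) gives a pair $(f,g)$ for $L$ with $fs=s$ on $L\cap W$.

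*Case 1: $g$ is a reflection for all $u$ in a nonempty open set.* For $v\in H_e$, let $\delta(v)$ be the largest $R\le\pi$ such that $Z$ has a section through $\sigma(v)$ over the open spherical cap of radius $R$ about $v$. This function is locally Lipschitz. Near $L\cap H_e$ we have $f_*\circ\sigma=\sigma\circ g$, so $\delta\circ g\ge\delta$ there. By Lemma 1, $\delta$ equals a constant $R$ near some $v_0$.

The sections over the caps of radius $R$ centred near $v_0$ all pass through $\sigma(v_0)$. Two caps have connected intersection, so these sections glue. If $R<\pi$, this gives $\delta(v_0)>R$, which is false. So $R=\pi$, and the caps cover $S$.

*Case 2: $g$ is contracting for a dense set of $u$.* We show that $\sigma$ extends to $H_e\cup H_u$ for each such $u$. This suffices. The hemispheres $H_u$ all contain $e$, so the extensions glue. They cover $S\setminus\mathbb Ce$, because for $v\notin\mathbb Ce$ the inequality $\operatorname{Re}\langle v,u\rangle>0$ holds for a nonempty open set of $u$.

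Use adapted coordinates (3), so that $H_u=S\cap\{\operatorname{Re}w>0\}$. There are three possibilities.

(i) *$\lambda\neq0$.* Put $A=dg_0$. The map $f_*^k$ carries $\sigma$ to a section over the hemisphere
$$H^k=\{v\in S:\operatorname{Re}\langle A^{-k}v,e\rangle>0\}.$$
This section agrees with $\sigma$ on $L\cap H_e$, and hence on $H^k\cap H_e$. For $v=v'+wu$,
$$\operatorname{Re}\langle A^{-k}v,e\rangle=\operatorname{Re}\langle v',e\rangle+\langle u,e\rangle\operatorname{Re}(\lambda^{-k}w).$$
Choose $k\to\infty$ along a sequence with $\lambda^k/|\lambda|^k\to1$. Each point of $H_u$, in particular $e$, eventually lies in $H^k$. The sections for large $k$ therefore glue and give the extension.

(ii) *$\lambda=0$ and $\phi(0,\cdot)\not\equiv0$.* Replacing $(f,g)$ by $(f^2,g^2)$, we may assume that $\phi(0,\cdot)$ vanishes at $0$ to order $d\ge4$. Write $\phi(0,w)=\eta(w)^d$, where $\eta$ is a local coordinate with $|\arg\eta'(0)|\le\pi/d$. For small $z=(z',\tau)$ with $\operatorname{Re}\tau\ge0$, use the principal root to define
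$$J(z',\tau)=\bigl(z',\eta^{-1}(\tau^{1/d})\bigr).$$
Since $\phi(z',w)=\phi(0,w)+O(|z'||w|)$, we have $gJ(z)=z+o(|z|)$. By Cauchy's estimates, $d(gJ)\to I$ as $z\to0$ in a narrow sector at any $v\in H_u$. So $gJ$ is injective on a small sector at $v$, and its image contains a sector at $v$.

As $z\to0$ in such a sector, the direction of $J(z)$ approaches the compact set $\{e^{i\alpha}u:|\alpha|\le3\pi/8\}\subset H_e$. Hence $J(z)\in W$ for small $z$, and $fsJ(gJ)^{-1}$ defines a section $\sigma'$ of $Z$ over $H_u$.

It remains to compare $\sigma'$ with $\sigma$. Take $v_0\in L\cap H_e$, and let $I_t$ be the segment from $tv_0$ to $t(v_0+u)$. For small $t>0$, the set $J(I_t)$ lies in the convex cone generated by $v_0$ and $\{e^{i\alpha}u:|\alpha|\le2\pi/5\}$. The directions of this cone form a compact subset of $H_e$. Also, $gJ(I_t)$ lies within $o(t)$ of $I_t$. So both sets lie in $W$.

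The maps $fsJ$ and $sgJ$ on $I_t$ have the same $\psi$-image and agree at $tv_0$. They therefore agree at $t(v_0+u)$. Thus $\sigma'=\sigma$ in the direction of $v_0+u$, and hence on $H_u\cap H_e$.

(iii) *$\phi(0,\cdot)\equiv0$.* Then $g$ is constant on the arc $(0,t)$, which lies in $W$ for small $t>0$. By (A), $s$ extends across $0$, so $\sigma$ extends to $S$. ∎

### 5.3. Filling the punctures

Let $Y'$ be the space of germs, at points $a\in X$, of sections of $Y$ over *punctured* neighbourhoods of $a$. It is a connected Hausdorff manifold with a local biholomorphism to $X$, again denoted by $\psi$. It contains $Y$ as the complement of a closed discrete set. For a neighbourhood $V$ of a specified point, $V^*$ denotes $V$ with that point removed.

**Lemma 7.** *The maps $f$ in (H) extend to $Y'$, and $Y'$ satisfies (H).*

*Proof.* Let $s$ be a section of $Y$ over a punctured ball about $a$, and put $b=g(a)$. To extend $f$, it suffices to find a section $s_1$ of $Y'$ near $b$ with $fs=s_1g$ near $a$. If $a$ is not isolated in the analytic set $g^{-1}(b)$, then (A) provides one.

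Otherwise, $g$ restricts to a proper open map from a small connected neighbourhood $V_0$ of $a$ onto a ball $V_1$ about $b$, with $V_0\cap g^{-1}(b)=\{a\}$. The set $\Omega=fs(V_0^*)$ is open and connected. The map $\psi:\Omega\to V_1^*$ is a proper local homeomorphism, so it is a covering. Since $V_1^*$ is simply connected, this map is invertible, and its inverse gives $s_1$.

To verify (H) at a point of $Y'\setminus Y$, apply (H) at a nearby point of $Y$ lying over $L$. The extended map fixes the given point, by uniqueness of lifting along $L$. ∎

**Lemma 8.** *Every section $s$ of $Y'$ over a punctured ball $V^*$ extends across the centre.*

*Proof.* We may assume that $V$ is a round ball about $0$. The set $K=s^{-1}(Y'\setminus Y)$ is closed and discrete in $V^*$. If it does not accumulate at $0$, the claim holds by the definition of $Y'$.

Otherwise, take $a_j\in K$ with $a_j\to0$ and $a_j/|a_j|\to v$. Since $K$ is countable, we can choose a linear hyperplane $L$ such that

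- $L\cap K=\emptyset$;
- $v\notin L^\perp$;
- $L^\perp$ contains no difference of two distinct points of $K$.

Take $(f,g)$ from (H) for $Y$, extended to $Y'$, with $fs=s$ on $L\cap V^*$. Then $g(V)\subset V$, and $fs=sg$ on the connected set $V\setminus g^{-1}(0)$. Since $f(Y)\subset Y$, it follows that
$$V\cap g^{-1}(K)\subset K.\tag{4}$$

If $g$ were a reflection, $g^{-1}(a_1)-a_1$ would be a nonzero vector in $L^\perp$, contrary to (4) and the choice of $L$. So $g$ is contracting, and we use adapted coordinates. If $\phi(0,\cdot)\equiv0$, then (A) extends $s$ and we are done.

Suppose instead that $\phi(0,\cdot)\not\equiv0$. Rouché's theorem gives small numbers $0<\varepsilon_1<\varepsilon$ such that $\phi(z',w)=\tau$ has a root with $|w|<\varepsilon$ whenever $|z'|,|\tau|\le\varepsilon_1$. Write $a_j=(a_j',w_j)$. For large $j$, both entries are nonzero, by the choice of $L$.

Take successive preimages of $a_j$ under $g$. They lie in $K$ by (4). By (3), each step keeps $z'$ and multiplies $|w|$ by at least $1/\mu$. We therefore reach a point of $K$ in $\{a_j'\}\times\{\varepsilon_1<|w|<\varepsilon\}$. Since $0\neq a_j'\to0$, infinitely many points of $K$ lie in one compact subset of $V^*$. This is a contradiction. ∎

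*Proof of Proposition 5.* We may assume that some $y_0\in Y$ lies over $0$. Let $V\subset X$ be the largest ball about $0$ over which $Y'$ has a section $s$ through $y_0$. Suppose $V\ne X$, and let $a\in\partial V$.

After an isometry moving $a$ to $0$, the convex set $V$ contains a sector at every direction of some hemisphere. By Lemma 7, we may apply Lemma 6 to $Y'$. Thus $s$ extends to a punctured neighbourhood of $a$. By Lemma 8, it extends to a full neighbourhood of $a$.

In the original coordinates, take these neighbourhoods to be small Euclidean balls centred on $\partial V$. If two of them meet, their intersection is connected and meets $V$. So the extensions glue, contradicting the maximality of $V$.

Hence $Y'$ has a section over $X$. Its image is open and closed, so $\psi:Y'\to X$ is biholomorphic. ∎

## 6. Conclusion of the proofs, and examples

**Proof of Theorem A.** Suppose $\hat s_0(M)=n+1$. By §4 and Proposition 5, the universal cover is $Y=X\setminus\Sigma$, with $\Sigma$ closed and discrete. If $X=\mathbb C^n$, some complex line misses the countable set $\Sigma$, contradicting hyperbolicity. So $X=B$.

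Suppose that a fibre $T$ of $Y\to M$ contains two points. We may take them to be $0$ and $x\ne0$. Choose a linear hyperplane $L\ni x$, fix $\theta$, and take lifts $f_j$ as in (L) at $0$. They map $T$ into $T$ and extend to endomorphisms of $B$. A subsequence converges on $B$ to a map equal to $z\mapsto e^{i\theta}z$ on $L$ near $0$, and hence on all of $L\cap B$.

Thus $e^{i\theta}x\in\overline T$ for every $\theta$. But the closure of $T$ in $B$ lies in the countable set $T\cup\Sigma$. This contradiction shows that $M\cong B\setminus\Sigma$.

Conversely, let $\Sigma$ be finite. Any $n$ points of $B\setminus\Sigma$ lie in an affine hyperplane, which we move to $L=\{z_n=0\}$ by an automorphism of $B$. Choose $\lambda\in(0,1)$ smaller than $|b_n|$ for every $b\in\Sigma\setminus L$. The map $g_\lambda(z)=(z',\lambda z_n)$ satisfies $B\cap g_\lambda^{-1}(\Sigma)=\Sigma\cap L$. So it is a non-identity endomorphism of $B\setminus\Sigma$ fixing the given points. Together with the bound $\hat s_0\le n+1$ of [V], this gives equality. ∎

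**Proof of Corollary B.** Part 2 follows from $b_{2n-1}(B\setminus\Sigma)=\#\Sigma$. By Hartogs' theorem, $B\setminus\Sigma$ is Stein only if $\Sigma=\emptyset$.

Finally, a biholomorphism from $B\setminus\Sigma$ onto a bounded domain $D$ extends holomorphically to $B$. Its Jacobian can vanish only on the discrete set $\Sigma$, so it vanishes nowhere. The extension is open and is injective on a dense open set, so it is injective. It therefore sends each point of $\Sigma$ to an isolated boundary point of $D$. ∎

**Recovering the earlier characterizations.** If $s_0(M)=n+1$, then $M\cong B\setminus\Sigma$ by Theorem A. Suppose $\Sigma\neq\emptyset$, and arrange that $0\notin\Sigma$. Choose a linear hyperplane $L$ missing $\Sigma$, such that $L^\perp$ contains no difference of distinct points of $\Sigma$. No reflection in $L$ preserves $\Sigma$. Automorphisms of $B\setminus\Sigma$ extend to automorphisms of $B$, so only the identity fixes $n$ affinely independent points of $L\cap B$. This gives $s_0(M)\le n$, a contradiction. Hence $M\cong B$.

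**The value $n$ is attained.** Given $n-1$ points of $B^{n-1}\times\Delta$, their first components lie in an affine hyperplane of $\mathbb C^{n-1}$. So the points are fixed by a non-identity automorphism. With Corollary B, this gives $\hat s_0(B^{n-1}\times\Delta)=n$.

**Some infinite sets $\Sigma$ occur.** Let $\Sigma$ be any closed discrete subset of $B$ contained in a complex line, and normalize $L$ as in the proof of Theorem A. If $L\cap\Sigma=\emptyset$, use $g_0$. Otherwise, $|b_n|$ is bounded away from zero on $\Sigma\setminus L$, and $g_\lambda$ works for small $\lambda>0$. Hence $\hat s_0(B\setminus\Sigma)=n+1$.

**Some infinite sets $\Sigma$ do not occur.** Let $L=\{z_n=0\}$. Let $\mathcal K_m$ be the compact set of $g\in\operatorname{End}(B)$ that fix $L\cap B$ pointwise and whose last component satisfies $\sup_{|z|\le1/2}|g_n|\ge1/m$. For each such $g$, a dense set of points of $L\cap B$ are isolated in their $g$-fibres. (Use $(g_1,\dots,g_{n-1},z_n)$ as local coordinates.) At a given point, this property persists under small perturbations of $g$.

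By compactness, there is a finite set $A_m\subset L$ in the shell $\{1-\frac1m<|z|<1-\frac1{m+1}\}$ such that each $g\in\mathcal K_m$ has this property at some $a\in A_m$. Choose disjoint balls $V_a$ about the points $a\in A_m$, inside the shell. By Rouché's theorem and compactness, we can choose $b_a\in V_a\setminus L$ so close to $a$ that each $g\in\mathcal K_m$ satisfies $b_a\in g(V_a)$ for some $a\in A_m$.

Put $\Sigma=\{0\}\cup\{b_a:a\in\bigcup_mA_m\}$. An endomorphism of $B\setminus\Sigma$ fixing $n$ affinely independent points of $L$ extends to $g\in\operatorname{End}(B)$, which fixes $L\cap B$ and satisfies $g^{-1}(\Sigma)\subset\Sigma$. Since $g^{-1}(0)$ is discrete, $g_n\not\equiv0$, so $g\in\mathcal K_m$ for some $m$. Some $b_a$ then has a preimage in $V_a\cap\Sigma=\{b_a\}$. So $g$ fixes a point outside $L$, and $g=\mathrm{id}$ by (F4). Thus $\hat s_0(B\setminus\Sigma)\le n$.
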